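\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\An}{\mathcal A_n}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\var}{Var}

\title{A short proof of cutoff for conjugacy class\\ random walks on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berestycki and \c{S}eng\"ul that the random walk on the symmetric group driven by a conjugacy class moving $k=o(n)$ points has a cutoff at time $(n/k)\log n$. Each eigenvalue of the walk is bounded by the probability that a random element of the class appears in a Young symmetriser. We estimate this probability by a trace inequality and a union bound, in one argument that covers all cycle types and all Young diagrams. Only textbook facts about representations are assumed.
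\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Write $\Sn$ and $\An$ for the symmetric and alternating groups on $n$ points. Let $\Gamma\ne\{\id\}$ be a conjugacy class of $\Sn$, whose elements each move $k\ge2$ points. Both $\Gamma$ and $k$ may depend on $n$. Given independent uniform elements $\gamma_1,\gamma_2,\dots$ of $\Gamma$ and an independent Poisson process $(N_t)$ of rate one, set
\[
X_s=\gamma_1\circ\dots\circ\gamma_s\quad(s=0,1,\dots),\qquad\qquad Y_t=X_{N_t}\quad(t\ge0).
\]
Let $\mu$ be the uniform measure on $\An$ if $\Gamma\subset\An$, and on $\Sn$ otherwise. We study the total variation distance
\[
d_{TV}(t)=\|Y_t-\mu\|_{TV}=\max_{A\subset\Sn}|\P(Y_t\in A)-\mu(A)|.
\]
By translation invariance, any other starting point in the support of $\mu$ gives the same distance. Our purpose is to give a simple proof of the following result.

\begin{thm}[Berestycki and \c{S}eng\"ul \cite{BS}]\label{T:mix}
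Assume that $k=o(n)$, and put $\tmix=(n/k)\log n$. For every $\epsilon\in(0,1)$, as $n\to\infty$,
\begin{equation}\label{cutoff}
d_{TV}((1-\epsilon)\tmix)\to1\qquad\text{and}\qquad d_{TV}((1+\epsilon)\tmix)\to0.
\end{equation}
\end{thm}

The first limit comes from counting fixed points (Appendix \ref{S:lb}). We obtain the second from an estimate on the eigenvalues of the walk. For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the corresponding irreducible character of $\Sn$ and let $d_\lambda=\chi_\lambda(\id)$. The eigenvalues are the character ratios
\[
\rho_\lambda=\chi_\lambda(\gamma)/d_\lambda,\qquad\gamma\in\Gamma.
\]
We identify $\lambda$ with the set of the $n$ cells of its Young diagram.

\begin{definition}
An ordered pair of cells of $\lambda$ is \emph{oblique} if the two cells lie in different rows and in different columns. We write $h_\lambda$ for the number of oblique pairs divided by $n^2$.
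\end{definition}

\begin{thm}\label{T:char}
For every $\epsilon\in(0,1)$ there is $\delta>0$ such that, whenever $k\le\delta n$,
\[
|\rho_\lambda|\le\exp\Big(-(1-\epsilon)\frac{k\,h_\lambda}2\Big)\qquad\text{for all partitions $\lambda$ of $n$.}
\]
\end{thm}

The constant $1/2$ cannot be improved, since for $\lambda=(n-1,1)$ we have $\rho_\lambda=1-k/(n-1)$ and $h_\lambda=2(n-2)/n^2$.

The idea of the proof is as follows. Let a uniform $\gamma\in\Gamma$ act on the cells of $\lambda$. Then $|\rho_\lambda|$ is at most the probability that $\gamma$ is a permutation within columns followed by a permutation within rows. Suppose that this happens and that $(x,\gamma(x))$ is oblique. Then $\gamma$ must also move the cell in the column of $x$ and the row of $\gamma(x)$. This is an unlikely coincidence, because $\gamma$ moves only a fraction $k/n$ of the cells. So, to leading order, we are asking that $\gamma$ make no oblique move at all. If the moved cells were sampled independently, a trace inequality would bound the probability of this by $(1-h_\lambda)^{k/2}$, whatever the cycle type.

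\subsection{Relation to previous works on mixing times}

The case of transpositions is due to Diaconis and Shahshahani \cite{DS}, and we follow their method to pass from character ratios to mixing. Roichman \cite{Roi} found the order of the mixing time when a positive fraction of the points is fixed, and M\"uller and Schlage-Puchta \cite{MS} did so for all classes. Cutoff was proved by Roussel \cite{Rou} for $k\le6$, by Berestycki, Schramm and Zeitouni \cite{BSZ} for cycles of fixed length, and by Hough \cite{Hough} for cycles of length $o(n)$. The entropic criterion of Pedrotti and Salez \cite{PS} gives the existence of a cutoff when $k=n^{o(1)}$. We know of two earlier proofs that cover every class with $k=o(n)$.

\paragraph{Comparison with \cite{BS}.} The original proof uses no representation theory. It establishes a giant component theorem for a random hypergraph with dependent edges, extends Schramm's Poisson--Dirichlet theorem \cite{Sch} to general classes, and couples two coagulation--fragmentation chains to bound a discrete Ricci curvature. None of these steps is needed here. The curvature estimates of \cite{BS} are separate results, which we do not reprove.

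\paragraph{Comparison with \cite{OTT}.} Olesker-Taylor, Teyssier and Th\'evenin prove sharp character bounds, and cutoff, for all classes fixing a positive fraction of the points. Teyssier \cite{Tey1} builds on their work to find the cutoff profile. These results go beyond Theorem \ref{T:mix}. They rest on the Naruse hook length formula, the character bounds of Larsen and Shalev \cite{LS} and decompositions of Young diagrams, with a further bootstrapping step to reach $k=o(n)$. Our argument uses none of these tools, nor the Murnaghan--Nakayama rule. The assumption that $k/n$ is small is what makes this possible.

\subsection{Relation to previous works on characters}

The closest work in method is that of F\'eray and \'Sniady \cite{FS}. They write $\rho_\lambda$ as the expectation of a coefficient of the Young symmetriser, and observe that only factorisations supported on the moved points contribute. Both lemmas of Section \ref{S:young} are contained in \cite[Section 2.1]{FS}; we include their short proofs. F\'eray and \'Sniady then sum over all factorisations and obtain
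\[
|\rho_\lambda|\le\big(a\max(\lambda_1,\lambda_1',|\gamma|)/n\big)^{|\gamma|}.
\]
Here $\lambda_1$ and $\lambda_1'$ are the lengths of the first row and column, $|\gamma|$ is the least number of transpositions with product $\gamma$, and $a$ is an absolute constant. This bound, like the recent one in \cite{Tey2}, gives no information when the first row contains most of the cells, and those diagrams determine the cutoff time.

Our contribution is the argument of Section \ref{S:proof}, which extracts the sharp exponent from the same starting point. One step of it, the counting of disjoint configurations, is a standard device for upper tails that we borrow from Erd\H{o}s and Tetali \cite{ET}.

\subsection{Organisation of the paper}

Section \ref{S:mix} lists the facts that we quote and deduces the second limit in \eqref{cutoff} from Theorem \ref{T:char}. Section \ref{S:young} bounds $|\rho_\lambda|$ by a probability. Section \ref{S:proof}, which is the core of the paper, estimates that probability. The lower bound on the mixing time is in the appendix.

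\section{Character ratios and mixing}\label{S:mix}

\subsection{Young diagrams}

We write $\lambda_i$ and $\lambda'_j$ for the lengths of the $i$th row and the $j$th column of $\lambda$, and $\lambda'$ for the transposed diagram. Let $\Sn$ act on the cells of $\lambda$ through any fixed numbering. Let $R$ be the subgroup preserving each row, and $C$ the subgroup preserving each column. We use the following textbook facts; see \cite[Lecture 4]{FH}, \cite[Chapter 2]{Sag} and \cite[Chapters 2 and 3]{Dia}.

\begin{itemize}
\item[(R1)] Let $c_\lambda=\sum_{\alpha\in R,\,\beta\in C}\sgn(\beta)\,\alpha\beta$ be the Young symmetriser. The left ideal $\mathbb C[\Sn]c_\lambda$ of the group algebra is the irreducible representation with character $\chi_\lambda$.
\item[(R2)] The dimension $d_\lambda$ is the number of standard tableaux of shape $\lambda$, and $\sum_\lambda d_\lambda^2=n!$. Also $\chi_{(n)}=1$ and $\chi_{\lambda'}=\sgn\cdot\chi_\lambda$.
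\item[(R3)] The $\chi_\lambda$ are real and orthonormal for the uniform measure on $\Sn$. Fourier inversion gives $\P(X_s=g)=\frac1{n!}\sum_\lambda d_\lambda\rho_\lambda^s\chi_\lambda(g)$.
\end{itemize}

Transposing $\lambda$ changes none of $d_\lambda$, $|\rho_\lambda|$ and $h_\lambda$, so it will be enough to consider diagrams with $\lambda_1\ge\lambda_1'$. For these we need a lower bound on the number of oblique pairs.

\begin{lemma}\label{L:h}
Suppose that $\lambda_1\ge\lambda'_1$, and let $r=n-\lambda_1$. Then
\[
nh_\lambda\ge(1-4n^{-1/3})\,r\,\max(1,\,2-2r/n).
\]
\end{lemma}

\begin{proof}
Each of the $r$ cells outside the first row forms an oblique pair with $n-r-1$ cells of the first row. If $r\le n/2$, this gives
\[
n^2h_\lambda\ge2r(n-r-1)\ge(1-2/n)\,2r(n-r),
\]
which is enough.

Now let $r>n/2$. All but at most $n^{2/3}$ of the cells $(i,j)$ satisfy $\max(i,j)>n^{1/3}$. Since $\lambda_i\le n/i$ and $\lambda_j'\le n/j$, for such a cell one of $\lambda_i,\lambda_j'$ is at most $n^{2/3}$, and the other is at most $\lambda_1=n-r$. The cell therefore has at least $r-n^{2/3}$ oblique partners. Hence
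\[
n^2h_\lambda\ge(n-n^{2/3})(r-n^{2/3})\ge nr-2n^{5/3}\ge(1-4n^{-1/3})\,nr.\qedhere
\]
\end{proof}

\subsection{The character bound implies mixing}

Assume Theorem \ref{T:char}, and let $k=o(n)$. Fix $\epsilon\in(0,1)$ and put $\eta=\epsilon/3$. We begin in discrete time. The permutation $X_s$ lies in a deterministic coset of $\An$, on which the uniform measure is
\[
\mu_s(g)=\frac{1+\sgn(\Gamma)^s\sgn(g)}{n!}.
\]
This is exactly the contribution of $\lambda=(n)$ and $\lambda=(1^n)$ to the sum in (R3). By the Cauchy--Schwarz inequality and orthonormality,
\begin{equation}\label{ubl}
4\|X_s-\mu_s\|_{TV}^2\le n!\sum_g\big(\P(X_s=g)-\mu_s(g)\big)^2=\sum_{\lambda\ne(n),(1^n)}d_\lambda^2\,\rho_\lambda^{2s}.
\end{equation}

\begin{prop}\label{P:sum}
The right hand side of \eqref{ubl} is $O(n^{-\eta})$, uniformly in $s\ge(1+2\eta)\tmix$.
\end{prop}

\begin{proof}
At the cost of a factor $2$ we may restrict the sum to $\lambda_1\ge\lambda_1'$ and $r=n-\lambda_1\ge1$. By Theorem \ref{T:char} and Lemma \ref{L:h}, for all large $n$ and all such $\lambda$,
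\[
\rho_\lambda^{2s}\le\exp\big(-(1-o(1))\,skh_\lambda\big)\le n^{-(1+\eta)r\max(1,\,2-2r/n)}.
\]
A standard tableau of shape $\lambda$ is determined by the set of its $r$ entries outside the first row and by their relative order, which is a standard tableau of shape $(\lambda_2,\lambda_3,\dots)$. So (R2) gives
\[
\sum_{\lambda:\,\lambda_1=n-r}d_\lambda^2\le\binom nr^2r!\le\frac{n^{2r}}{r!}.
\]
If $r\le\eta n/4$, then $(1+\eta)(2-2r/n)\ge2+\eta$, and the diagrams with this value of $r$ contribute at most $n^{-\eta r}$. If $r>\eta n/4$, then $r!\ge(r/e)^r\ge(\eta n/(4e))^r$, and they contribute at most $(4e/\eta)^rn^{-\eta r}$. The whole sum is thus at most $2\sum_{r\ge1}(4e\,n^{-\eta}/\eta)^r=O(n^{-\eta})$.
\end{proof}

Now let $t=(1+\epsilon)\tmix=(1+3\eta)\tmix$. The mixture $\sum_s\P(N_t=s)\mu_s$ equals $\mu$ if $\Gamma\subset\An$. Otherwise it equals $(1+e^{-2t}\sgn)/n!$, which is within $e^{-2t}$ of $\mu$ in total variation. Conditioning on $N_t$, we get
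\[
d_{TV}(t)\le e^{-2t}+\P\big(N_t<(1+2\eta)\tmix\big)+\sup_{s\ge(1+2\eta)\tmix}\|X_s-\mu_s\|_{TV}.
\]
The first two terms tend to zero because $\tmix\to\infty$, and the third does by Proposition \ref{P:sum}. This is the second limit in \eqref{cutoff}.

\section{Preliminaries on Young symmetrisers}\label{S:young}

Fix $\lambda$, and write $RC=\{\alpha\beta:\alpha\in R,\ \beta\in C\}$. In the product $\alpha\beta$ the permutation $\beta$ acts first.

\begin{lemma}\label{L:young}
If $\gamma$ is uniform on $\Gamma$, then $|\rho_\lambda|\le\P(\gamma\in RC)$.
\end{lemma}

\begin{proof}
Write $c_\lambda(g)$ for the coefficient of $g$ in $c_\lambda$. Since $R\cap C=\{\id\}$, each element of $RC$ has a unique factorisation $\alpha\beta$. Thus $c_\lambda(g)$ is $\pm1$ on $RC$ and zero elsewhere, and $c_\lambda(\id)=1$.

The average $Q$ of the elements of $\Gamma$ is central in $\mathbb C[\Sn]$. By (R1) and Schur's lemma it acts on $\mathbb C[\Sn]c_\lambda$ as a scalar, and taking traces shows that this scalar is $\rho_\lambda$. In particular $Qc_\lambda=\rho_\lambda c_\lambda$. Comparing the coefficients of the identity gives $\rho_\lambda=\E[c_\lambda(\gamma^{-1})]$. The lemma follows, as $\gamma^{-1}$ has the same law as $\gamma$.
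\end{proof}

\begin{lemma}\label{L:corner}
Let $g=\alpha\beta$ with $\alpha\in R$ and $\beta\in C$. For every cell $x$, the cell $\beta(x)$ lies in the column of $x$ and in the row of $g(x)$. Moreover $\beta$ permutes the set of cells moved by $g$.
\end{lemma}

\begin{proof}
The first claim holds because $\beta$ preserves columns and $\alpha$ preserves rows. It shows that $\beta$ fixes every cell fixed by $g$, and so permutes the other cells.
\end{proof}

\section{Proof of the character bound}\label{S:proof}

Put $p=k/n$ and $h=h_\lambda$. We may assume that $\lambda_1\ge\lambda_1'$ and that $p\le2^{-8}$. Since $k\ge2$ we then have $n\ge2^9$, and Lemma \ref{L:h} gives
\begin{equation}\label{rh}
r=n-\lambda_1\le2hn.
\end{equation}

We construct a uniform element of $\Gamma$ as follows. Let $\pi$ be a fixed permutation of the set of \emph{labels} $[k]=\{1,\dots,k\}$ whose cycle lengths $\ell_1,\ell_2,\ldots\ge2$ are those of the nontrivial cycles of an element of $\Gamma$. Let $f:[k]\to\lambda$ be a uniformly random injection. Define $\gamma(f(u))=f(\pi u)$ for $u\in[k]$, and let $\gamma$ fix all other cells. Set
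\[
E=\{\gamma\in RC\},\qquad\qquad V=V(f)=\#\big\{u\in[k]:\ (f(u),f(\pi u))\text{ is oblique}\big\}.
\]
We show first that $V$ is unlikely to be small, and then that it is unlikely to be large on the event $E$.

\subsection{Oblique moves are hard to avoid}

\begin{prop}\label{P:small}
For every $\theta\in(0,1)$,
\[
\E[\theta^V]\le\exp\Big(-(1-\theta^2-24p)\frac{kh}2\Big).
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} We replace $f$ by an arbitrary map. Giving every cell the weight $1/(n-k)$ would achieve this, but is too wasteful when $h$ is small. So let $F$ be the set of cells of the first row that are alone in their column, and define
\[
\omega(x)=\frac1n\quad\text{if }x\in F,\qquad\qquad\omega(x)=\frac1{n-k}\quad\text{if }x\notin F.
\]
We claim that
\begin{equation}\label{dom}
\E[\theta^V]\le\sum_{\varphi:[k]\to\lambda}\theta^{V(\varphi)}\prod_{u\in[k]}\omega(\varphi(u)),
\end{equation}
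where the sum is over all maps, injective or not, and $V(\varphi)$ is defined in the same way as $V(f)$.

The \emph{pattern} of a map is obtained by replacing each of its values in $F$ by a star. A pair of cells with one member in $F$ is oblique exactly when the other member is outside the first row. Hence $V(\varphi)$ depends only on the pattern of $\varphi$. The probability that $f$ has a given pattern with $m$ stars is at most
\[
\frac{|F|(|F|-1)\cdots(|F|-m+1)}{n(n-1)\cdots(n-k+1)}\le\Big(\frac{|F|}n\Big)^m\Big(\frac1{n-k}\Big)^{k-m}.
\]
The right hand side is the sum of $\prod_u\omega(\varphi(u))$ over all maps $\varphi$ with that pattern. This proves \eqref{dom}.

\medskip\noindent\textbf{Step 2.} Let $M$ be the symmetric matrix, indexed by the cells, with
\[
M(x,y)=\begin{cases}\theta\sqrt{\omega(x)\omega(y)}&\text{if $(x,y)$ is oblique,}\\ \sqrt{\omega(x)\omega(y)}&\text{otherwise.}\end{cases}
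\]
The summand in \eqref{dom} equals $\prod_uM(\varphi(u),\varphi(\pi u))$, so the sum factorises over the cycles of $\pi$ as $\prod_i\tr(M^{\ell_i})$. The eigenvalues of $M$ are real, so $|\tr(M^\ell)|\le(\tr M^2)^{\ell/2}$ for every $\ell\ge2$. Therefore
\begin{equation}\label{trace}
\E[\theta^V]\le(\tr M^2)^{k/2}.
\end{equation}
It remains to bound $\tr M^2$. By \eqref{rh} we have $n-|F|=r+\lambda_2\le2r\le4hn$, and hence
\[
\sum_x\omega(x)=1+\frac{n-|F|}n\cdot\frac k{n-k}\le1+8ph.
\]
Since $\omega\ge1/n$ and $8ph\le1$,
\[
\tr M^2=\Big(\sum_x\omega(x)\Big)^2-(1-\theta^2)\sum_{(x,y)\text{ oblique}}\omega(x)\omega(y)\le1+24ph-(1-\theta^2)h.
\]
Inserting this in \eqref{trace} and using $1+z\le e^z$ completes the proof.
\end{proof}

\subsection{Oblique moves force coincidences}

\begin{prop}\label{P:large}
For every $K\ge1$,
\[
\E[K^V\mathbf 1_E]\le\exp(8K^7p\,kh).
\]
\end{prop}

\begin{proof}
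Call a pair of labels $(u,w)$ an \emph{elbow} if $(f(u),f(\pi u))$ is oblique and $f(w)$ lies in the column of $f(u)$ and in the row of $f(\pi u)$. The \emph{triple} $\{u,\pi u,w\}$ of an elbow consists of three distinct labels. Let $Z_m$ be the number of sets of $m$ elbows whose triples are pairwise disjoint, with $Z_0=1$.

To bound $\E Z_m$, note that there are at most $k^{2m}/m!$ sets of $m$ pairs $(u,w)$ that involve $3m$ distinct labels $u,\pi u,w$. Fix one such set. The restriction of $f$ to these $3m\le k$ labels is uniform over at least $(n-k)^{3m}$ injections. At most $(n^2h)^m$ of them make all $m$ pairs into elbows, because the oblique pair $(f(u),f(\pi u))$ determines $f(w)$. Thus
\begin{equation}\label{Zm}
\E Z_m\le\frac1{m!}\Big(\frac{k^2n^2h}{(n-k)^3}\Big)^m\le\frac{(8p\,kh)^m}{m!}.
\end{equation}

Now suppose that $E$ holds, and write $\gamma=\alpha\beta$ with $\alpha\in R$ and $\beta\in C$. By Lemma \ref{L:corner}, $b=f^{-1}\beta f$ is a permutation of $[k]$, and $(u,bu)$ is an elbow for each of the $V$ labels $u$ such that $(f(u),f(\pi u))$ is oblique. As $\pi$ and $b$ are permutations, each label belongs to at most three of the triples $\{u,\pi u,bu\}$. So each of these triples meets at most six others. Choosing greedily, we find $m\ge V/7$ elbows with disjoint triples, and for this $m$ we have $Z_m\ge1$. Consequently
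\[
K^V\mathbf 1_E\le\sum_{m\ge0}K^{7m}Z_m.
\]
Take expectations and apply \eqref{Zm}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:char}]
Put $\theta=\epsilon/3$ and $K=\theta^{-(1-\theta)/\theta}\ge1$, so that
\[
\mathbf 1_E=(\theta^V)^{1-\theta}\,(K^V\mathbf 1_E)^\theta.
\]
By Lemma \ref{L:young}, H\"older's inequality, and Propositions \ref{P:small} and \ref{P:large},
\begin{align*}
|\rho_\lambda|\le\P(E)&\le\E[\theta^V]^{1-\theta}\;\E[K^V\mathbf 1_E]^\theta\\
&\le\exp\Big(-\big[(1-\theta)(1-\theta^2-24p)-16\,\theta K^7p\big]\frac{kh}2\Big).
\end{align*}
The expression in square brackets is at least $1-2\theta-(24+16K^7)p$. This is at least $1-\epsilon$ when $p\le\delta$, where $\delta=\min\big(2^{-8},\,\theta/(24+16K^7)\big)$ depends only on $\epsilon$.
\end{proof}

\appendix
\section{Lower bound on mixing}\label{S:lb}

We prove the first limit in \eqref{cutoff} by the usual fixed point argument, which goes back to \cite{DS}. Let $p=k/n\to0$, $t=(1-\epsilon)\tmix$ and $s=\lfloor(1-\epsilon/2)\tmix\rfloor$. Since $\tmix\to\infty$, we have $\P(N_t>s)\to0$.

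Let $W$ be the number of points fixed by every one of $\gamma_1,\dots,\gamma_s$. Its mean is
\[
w=n(1-p)^s\ge n\,e^{-sp/(1-p)}\ge n^{1-(1-\epsilon/2)/(1-p)}\to\infty.
\]
Two given points are both fixed by $\gamma_1$ with probability $(1-\frac kn)(1-\frac k{n-1})\le(1-p)^2$. So $W$ is a sum of indicators with nonpositive covariances, and $\var W\le w$. Chebyshev's inequality gives $\P(W<w/2)\le4/w$.

On the event $\{N_t\le s\}$, the permutation $Y_t$ has at least $W$ fixed points. Under $\mu$ the expected number of fixed points is one, because $\An$ and $\Sn$ are transitive for $n\ge3$. By Markov's inequality, the permutations with at least $w/2$ fixed points have $\mu$-measure at most $2/w$. Hence
\[
d_{TV}(t)\ge1-\P(N_t>s)-\frac6w\to1,
\]
and the proof of Theorem \ref{T:mix} is complete. \qed

\end{document}
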